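# A short proof, and a correction, of the truthfulness theorem for self-resolving prediction markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Srinivasan, Karger and Chen score each trader in a prediction market against the market's final report, provided that at least $k$ traders follow her. Their main theorem says that truth-telling is an $\varepsilon$-equilibrium for one choice of $k$ and a strict equilibrium for another. We replace their chain of estimates by one short argument that serves both halves.

The argument proves the $\varepsilon$-half in full, with a closed-form threshold that is independent of the price and never larger than theirs. The strict half cannot be proved as printed, because it is false for every constant $k$ and every admissible signal structure. We prove it with the printed $k$ wherever the original argument is valid, and at every history once $k$ may grow with the market's log-odds. We also show that exchanging a logarithm and an average in the payment makes the strict half true for every $k\ge1$.

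## 1. Setting and results

Write $\bar x=1-x$ and $\ell(x)=\log(x/\bar x)$, and let
$$D(p\|q)=p\log\frac pq+\bar p\log\frac{\bar p}{\bar q}.$$
By Gibbs' inequality, $D(p\|q)>0$ for $p\ne q$.

### The market

The model is that of [1]. An unobserved outcome $Y\in\{0,1\}$ has prior $y_0=\Pr(Y=1)\in(0,1)$. Risk-neutral agents $t=1,2,\dots$ hold finite-valued signals $X_t$, which are mutually independent given $Y$. The joint law is common knowledge. There are constants $\delta,\eta>0$ such that, for every $t$:

- $\sum_x\sqrt{\Pr(X_t=x\mid Y=0)\Pr(X_t=x\mid Y=1)}\le1-\delta$;
- every signal value has probability at least $\eta$ under each outcome;
- the log-likelihood ratios $\lambda_t(x)=\log\frac{\Pr(X_t=x\mid Y=1)}{\Pr(X_t=x\mid Y=0)}$ are distinct.

Where $\tau>0$ appears, it is a lower bound on the gaps between an agent's log-likelihood ratios. Every signal has at least two values, so
$$|\lambda_t(x)|\le L:=\log(\bar\eta/\eta).$$

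The market opens at $q_0=y_0$. Agent $t$ sees the earlier reports and reports $q_t\in(0,1)$. After each report the market stops independently with probability $\alpha\in(0,1)$. Let $T$ be the last agent and fix an integer $k\ge1$. If $T\ge t+k$, agent $t$ is *scored* and receives
$$S(r,q)=r\log\frac qz+\bar r\log\frac{\bar q}{\bar z},\qquad r=q_T,\quad q=q_t,\quad z=q_{t-1}.$$
Otherwise she receives a flat fee.

### Beliefs and equilibrium

Let $y$ be the public belief that $Y=1$ just before agent $t$ reports. Her possible posteriors form the set of *valid* reports
$$V=\{p:\ \ell(p)=\ell(y)+\lambda_t(x)\text{ for some }x\}.$$
*Truth-telling* means reporting one's posterior.

Later agents *read* her report $q$ as a new public belief $s$. A valid report is believed, so $s=q$. An invalid report is either attributed to some signal ($s\in V$) or ignored ($s=y$), according to a commonly known rule. These are the beliefs of [1].

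One such rule is the *sceptical* one. It reads every invalid report as a minimizer of $D(\cdot\|z)$ over $V\cup\{y\}$.

Call a history *regular* if $y=z$. Every history on the truthful path is regular, and so is every history whose last report was valid. At a regular history, the sceptical rule simply ignores invalid reports.

In [1], perfect Bayesian equilibrium (PBE) is verified by ruling out gains from unilateral deviations when the previous report equals the public belief (Section 5.3 and the proof of Theorem 6 there). We use the same convention. Truth-telling is an *$\varepsilon$-PBE* if no deviation at a regular history gains more than $\varepsilon$. It is a *strict PBE* if every such deviation loses. We say "at every history" when we also prove optimality at the remaining histories.

### The best previously known result

Put
$$\kappa=\tfrac12(1-\delta)^k\sinh L=\tfrac14\Big(\frac{\bar\eta}{\eta}-\frac{\eta}{\bar\eta}\Big)(1-\delta)^k .$$
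The main theorem of [1] is Theorem 6, with thresholds taken from Remark 3 and Theorem 4. In our notation it makes two claims.

**The $\varepsilon$-half.** Truth-telling is an $\varepsilon$-PBE if
$$\kappa\le\min\{|\Delta|:F_y(\Delta)=\varepsilon\},\qquad
F_y(\Delta)=\Delta\log\frac{\bar\eta+\Delta(\eta\bar y/y+\bar\eta)}{\eta-\Delta(\eta+\bar\eta y/\bar y)}. \tag{E}$$
The equation is solved numerically, and $k$ is maximized over prices $y$ bounded away from $0$ and $1$.

**The strict half.** Truth-telling is a strict PBE if
$$L\kappa<2(\tau\eta\bar\eta)^2. \tag{S}$$

Later work [2] cites the theorem and studies a different mechanism. I know of no other proof and of no earlier correction.

### What is new

1. **One short argument for both halves** (Theorem 1). The proof in [1] passes through a lemma and four auxiliary theorems. Ours uses the inequalities between means and Gibbs' inequality. One identity for $s-p$ replaces the twelve-step estimate in the proof of [1, Theorem 1]. One payoff inequality, evaluated at two points, replaces the separate strict and approximate analyses. No transcendental equation has to be solved.
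2. **The $\varepsilon$-half at full strength**, uniformly over all prices and all reading rules (Corollary 2(i)).
3. **A corrected strict half** (Corollary 2(ii) and (iii)). It covers invalid reports arbitrarily close to the truth, which the strictness calculation in [1] omits.
4. **A disproof of the printed strict half** (Proposition 3), showing that a correction is unavoidable.
5. **A repair with constant $k$**, by one change to the payment (Theorem 4).

Formula (1) below is equivalent to [1, Lemma 1], and the use of the Bhattacharyya coefficient to bound it is also from [1]. Both are derived here from scratch. That the expected final report lies between $p$ and $s$ is the binary case of "information validates the prior" [3]. Sceptical beliefs are a standard device in disclosure games [4].

## 2. The proof

Fix a history and the agent $t$ who moves there. Define
$$W=L+|\ell(y)-\ell(z)|,\qquad \gamma=\min\{D(p\|q):p,q\in V,\ p\ne q\}.$$
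At a regular history $W=L$. In the next theorem, $k$ may depend on the reports made before time $t$.

**Theorem 1.** *Suppose that all later agents tell the truth.*

*(a) Under any reading rule, no report gains more than $W\kappa$ over the truth.*

*(b) Under the sceptical rule, if $W\kappa<\gamma$, the truth is the unique best reply.*

**Proof.** The agent cannot influence $T$ or whether she is scored, and she is scored with positive probability. So it suffices to prove both claims for each fixed $T\ge t+k$.

Let $p$ be her posterior, $q$ her report, and $s$ its reading. Both $p$ and $s$ lie in the interval $I=\{x:|\ell(x)-\ell(y)|\le L\}$.

*The expected final report.* Let $P_i$ be the law of $(X_{t+1},\dots,X_T)$ given $Y=i$, and put $M_x=xP_1+\bar xP_0$. Sums run over the values of these signals. Later agents update from $s$, so the final report is $sP_1/M_s$. Agent $t$ believes that the signals have law $M_p$. Since $sP_1M_p-pP_1M_s=(s-p)P_0P_1$, her expectation of the final report is
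$$m=\sum M_p\frac{sP_1}{M_s}=p+\theta(s-p),\qquad \theta=\sum\frac{P_0P_1}{M_s}. \tag{1}$$
Each summand of $\theta$ is the weighted harmonic mean $(s/P_0+\bar s/P_1)^{-1}$. As $P_0\ne P_1$, we get $0<\theta<\sum(sP_0+\bar sP_1)=1$. In particular $m\in I$.

*It is close to $p$.* The bound $M_s\ge2\sqrt{s\bar sP_0P_1}$ and independence give
$$\theta\le\frac{\sum\sqrt{P_0P_1}}{2\sqrt{s\bar s}}\le\frac{(1-\delta)^k}{2\sqrt{s\bar s}}.$$
Also
$$|s-p|=|s\bar p-p\bar s|=2\sqrt{s\bar s\,p\bar p}\;\sinh\frac{|\ell(s)-\ell(p)|}{2}\le\sqrt{s\bar s}\,\sinh L .$$
Multiplying the two bounds gives $|m-p|\le\kappa$.

*Payoffs.* The payment is affine in $r$. Hence the report $q$ earns $S(m,q)$, and the truth, for which $m=s=p$, earns $S(p,p)$. For every $x\in(0,1)$, the definition of $S$ gives
$$S(m,x)-S(p,p)=(m-p)\big(\ell(x)-\ell(z)\big)-D(p\|x). \tag{2}$$
Therefore
$$S(m,x)-S(p,p)\le W\kappa-D(p\|x)\qquad\text{for all }x\in I. \tag{3}$$

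For (a), Gibbs' inequality gives $S(m,q)\le S(m,m)$. Now apply (3) with $x=m$.

For (b), if $q\ne p$ is valid, apply (3) with $x=q$. If $q$ is invalid, then (1), Gibbs' inequality and scepticism give
$$S(m,q)=\bar\theta S(p,q)+\theta S(s,q)<\bar\theta D(p\|z)+\theta D(s\|z)\le D(p\|z)=S(p,p).\qquad\blacksquare$$

## 3. The equilibrium statements

Each agent moves once, so Theorem 1 covers all unilateral deviations. It remains to substitute the thresholds.

**Corollary 2.**

*(i) Under any reading rule, truth-telling is an $\varepsilon$-PBE whenever $L\kappa\le\varepsilon$, that is, whenever*
$$k\ge\frac{1}{-\log(1-\delta)}\,\log\frac{L\sinh L}{2\varepsilon}.$$
*Condition (E), at any one price $y$, implies this condition.*

*(ii) Assume (S), and let invalid reports be ignored. Then the truth is the unique best reply at every regular history where*
$$\gamma\ge2(\tau\eta\bar\eta)^2. \tag{4}$$
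*This holds if $x\bar x\ge4(\eta\bar\eta)^2$ for all $x\in V$, and in particular if $V\subseteq[\eta,1-\eta]$.*

*(iii) Let $H_t=L+\max_{0\le j<t}|\ell(q_j)|$. Score agent $t$ when $T\ge t+k_t$, where $k_t$ is the least positive integer with*
$$(1-\delta)^{k_t}<\frac{\tau^2e^{-H_t-L}}{8H_t\sinh L}.$$
*Under the sceptical rule, truth-telling is then a strict PBE at every history.*

The proof in [1] relies on inequality (4). Part (ii) therefore recovers the strict half, with the same constant, wherever that proof is valid.

**Proof.** (i) The first claim is Theorem 1(a) with $W=L$. For the second, let $\Delta$ increase from $0$ to the zero of the denominator in $F_y$. Then $F_y(\Delta)$ runs continuously from $0$ to $\infty$ and is at least $L\Delta$. So $F_y(\Delta)=\varepsilon$ has a root in $(0,\varepsilon/L]$, and (E) gives $\kappa\le\varepsilon/L$.

(ii) The first claim is Theorem 1(b). As a function of $\ell(q)$, the divergence $D(p\|q)$ has derivative $q-p$ and second derivative $q\bar q$. Taylor's theorem and the concavity of $x\bar x$ give
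$$\gamma\ge\tfrac12\tau^2\min_{x\in V}x\bar x. \tag{5}$$
The remaining claims follow, since $\eta\bar\eta\ge4(\eta\bar\eta)^2$.

(iii) We first show by induction that the public belief before time $t$ satisfies $|\ell(y)|\le H_t$. This is clear initially and after a valid report. Suppose that the report at time $t$ is invalid and, by symmetry, that $y\le z$. Then $D(s\|z)\le D(y\|z)$ forces $s\ge y$, so
$$-H_t\le\ell(y)\le\ell(s)\le\ell(z)+L\le H_t.$$
Since $H_t\le H_{t+1}$, the induction is complete.

It follows that $W\le2H_t$. Because $x\bar x\ge\frac14e^{-|\ell(x)|}$, inequality (5) gives $\gamma\ge\frac18\tau^2e^{-H_t-L}$. The choice of $k_t$ now yields $W\kappa<\gamma$, and Theorem 1(b) applies. $\blacksquare$

The rule in (iii) uses only $\delta,\eta,\tau$ and past reports. Since $k_t$ is nondecreasing, the scored agents form an initial segment, and their payments telescope as in [1].

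## 4. The printed strict half is false

This section is not needed for the positive results. It shows why they are stated as they are.

Step 2 of the proof of [1, Theorem 2], reused for Theorem 4 there, derives (4) from the assertion that $x\bar x\ge\eta\bar\eta$ for every $x$ between two valid reports. But $\eta$ bounds signal probabilities, not posteriors. Posteriors approach $0$ or $1$ as reports accumulate, and the conclusion then fails as well.

**Proposition 3.** *There is a constant $C=C(\alpha,\delta,\eta)$ with the following property. Let $a$ and $b$ be agent $t$'s smallest and largest log-likelihood ratios. Consider a regular history at which either*

- *$a+b\ge0$ and $\ell(y)\le-kL-C$, or*
- *$a+b\le0$ and $\ell(y)\ge kL+C$.*

*Then, for one of her signal values, a valid lie is strictly profitable.*

*Consequently, for every admissible signal structure, every prior and every constant $k$, truth-telling is not even a Bayes–Nash equilibrium.*

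**Proof.** Put $c=-2\log(1-\delta)>0$. The Bhattacharyya coefficient of $X_t$ equals both $\mathbb E[e^{-\lambda_t/2}\mid Y=1]$ and $\mathbb E[e^{\lambda_t/2}\mid Y=0]$. It is at most $1-\delta$, so $b\ge c$ and $a\le-c$.

By symmetry, consider the first case. Then $d=b-a$ lies in $[2c,2L]$, and $b\ge d/2$. Let the agent hold the signal with ratio $a$ and report as if she held the one with ratio $b$. Then $s=q$ and $q-p=p\bar q(e^d-1)$. Hence
$$D(p\|q)=-pd+\log\big(1+p(e^d-1)\big)\le p(e^d-1-d).$$
If $n$ agents follow her, then $P_1/P_0\le e^{nL}$, so
$$\bar q\theta=\sum\frac{P_1}{1+e^{\ell(q)}P_1/P_0}\ge u_n:=\frac1{1+e^{\ell(y)+(n+1)L}}.$$
Let $u=\sum_{j\ge0}\alpha\bar\alpha^{\,j}u_{k+j}$ be the mean of $u_n$ given that she is scored. By (1) and (2), her expected gain given that she is scored is at least
$$p\Big[u\,\frac d2(e^d-1)-(e^d-1-d)\Big]. \tag{6}$$

At $u=1$ the bracket equals $\sum_{i\ge3}\frac{(i-2)d^i}{2\cdot i!}\ge d^3/12$. So in general it is at least
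$$\frac{(2c)^3}{12}-(1-u)Le^{2L}.$$
Moreover,
$$u\ge\sum_{j\ge0}\frac{\alpha\bar\alpha^{\,j}}{1+e^{(j+1)L-C}},$$
and the right side tends to $1$ as $C\to\infty$. For large $C$, therefore, (6) is positive.

For the last claim, suppose that the first $t-1$ agents all receive their lowest signals. Then $\ell(y)\le\ell(y_0)-(t-1)c$. If they all receive their highest signals, then $\ell(y)\ge\ell(y_0)+(t-1)c$. Both histories have positive probability under truth-telling, and for large $t$ one of them satisfies the hypothesis. $\blacksquare$

Thus the linear growth of $k_t$ with the log-odds in Corollary 2(iii) is necessary, up to constants. A finite pool of agents does not rescue the printed claim, because the same lie is profitable for agent 1 when the prior is extreme enough.

**Example.** Take $y_0=\alpha=\frac12$ and binary signals that equal $Y$ with probability $0.9$. Then $\eta=0.1$, $\delta=0.4$, $L=\log9$ and $\tau=2L$. The value $k=6$ satisfies (S), since $L\kappa<0.23$ and $2(\tau\eta\bar\eta)^2>0.31$.

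Suppose that the first nine signals are low. Agent 9 faces $\ell(y)=-8L$, so $u_6=0.9$ and $u\ge0.45$. Here $e^d=81$, and the bracket in (6) is at least $38\log9-80>3$. She gains by claiming a high signal.

Formula (2) also explains our two conventions about off-path play.

- **Strictness cannot hold for every reading rule.** At a regular history, suppose that $p,s\in V$ satisfy $y<p<s$ and that all invalid reports are read as $s$. As an invalid report $q$ tends to $p$, its gain when scored tends to $\mathbb E[\theta]\,(s-p)(\ell(p)-\ell(y))>0$, whatever $k$ is.
- **With constant $k$, the $\varepsilon$-half cannot extend to all irregular histories.** Let agent 1 make an invalid report $z\to0$, along a sequence on which its reading is constant. For agent 2 and valid reports $p<q$, the gain when scored is $\mathbb E[\theta]\,(q-p)(\ell(q)-\ell(z))-D(p\|q)$, which tends to infinity.

## 5. A repair that keeps $k$ constant

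Corollary 2(iii) keeps the payment and changes $k$. One can instead keep $k$ and change the payment. The original payment is $S(r,q)=-r\log(z/q)-\bar r\log(\bar z/\bar q)$. Move the average inside the logarithm:
$$S^*(r,q)=-\log\Big(r\,\frac zq+\bar r\,\frac{\bar z}{\bar q}\Big).$$

**Theorem 4.** *With payment $S^*$, any $k\ge1$, and invalid reports ignored, truth-telling is a strict PBE. There is no restriction on the price, and the mechanism does not use $\delta$, $\eta$ or $\tau$.*

**Proof.** Fix a regular history and $T\ge t+k$. Substituting $r=sP_1/M_s$ gives
$$S^*=\log\frac{M_s}{N},\qquad N=\frac{sz}{q}P_1+\frac{\bar s\bar z}{\bar q}P_0 .$$
If $q$ is valid, then $s=q$ and $N=M_z$, so $S^*=\log(M_q/M_z)$. If $q$ is invalid, then $s=z$, and the Cauchy–Schwarz inequality gives $NM_q\ge M_z^2$. So $S^*\le\log(M_q/M_z)$.

In both cases the expected gain over the truth is at most $\sum M_p\log(M_q/M_p)$. For $q\ne p$ we have $M_q-M_p=(q-p)(P_1-P_0)\ne0$, so this sum is negative by Gibbs' inequality. $\blacksquare$

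By Jensen's inequality $S^*\le S$, so the bound on the designer's loss in [1] still holds. An agent who does not move the price still scores zero. However, $S^*$ is not affine in $r$, so the implementation by traded securities in [1] does not carry over.

The quantity $\log(M_q/M_z)$ is a logarithmic peer-prediction score in the sense of Miller, Resnick and Zeckhauser [5]. Kong and Schoenebeck [6, Theorem 5.4] showed, for two simultaneous reports, that under conditional independence such a score can be computed from the forecasts and the prior. Theorem 4 adapts their idea to a sequential market, where the reference agent has already seen the report being scored.

## References

[1] S. Srinivasan, E. Karger and Y. Chen. *Self-Resolving Prediction Markets for Unverifiable Outcomes.* arXiv:2306.04305; ACM Conference on Economics and Computation, 2025. Numbering follows the arXiv version that contains the strict-PBE claim.

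[2] S. Hossain, G. Andrade, C. Zang and Y. Chen. *Evidence Markets.* arXiv:2606.07434, 2026.

[3] N. Kartik, F. X. Lee and W. Suen. *Information Validates the Prior: A Theorem on Bayesian Updating and Applications.* American Economic Review: Insights, 2021; arXiv:2005.05714.

[4] P. Milgrom. *Good News and Bad News: Representation Theorems and Applications.* Bell Journal of Economics 12, 1981.

[5] N. Miller, P. Resnick and R. Zeckhauser. *Eliciting Informative Feedback: The Peer-Prediction Method.* Management Science 51, 2005.

[6] Y. Kong and G. Schoenebeck. *Water from Two Rocks: Maximizing the Mutual Information.* ACM Conference on Economics and Computation, 2018; arXiv:1802.08887.
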